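\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gale duality and Milnor fibers]
{Gale duality and Milnor fibers of hyperplane arrangements and determinantal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a hyperplane arrangement and its Gale dual have the same non-unipotent Milnor
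cohomology, up to a shift in degree and an explicit twist of the mixed Hodge structure. No
genericity or non-resonance assumption is made, and the result extends to all determinantal
hypersurfaces. As a consequence, the Milnor fiber Betti numbers of arrangements of $n+4$
hyperplanes in $\PP^n$ are combinatorial for all $n$ if and only if the characteristic varieties
of line arrangements are. We also compute the non-unipotent mixed Hodge numbers of all
arrangements of $n+3$ hyperplanes. An appendix gives the corresponding identity over finite fields.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an essential arrangement of $d$ hyperplanes in $\PP^n=\PP(E)$, with $d\ge n+2$,
defined by linear forms $\ell_1,\dots,\ell_d$ on $E=\C^{n+1}$. Put $Q=\ell_1\cdots\ell_d$.
We write $M\subset\PP^n$ for the complement of $\A$ and $F=Q^{-1}(1)\subset E$ for its Milnor
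fiber. The group $\mu_d$ acts on $F$ by scalars, and its generator $\lambda=\exp(2\pi i/d)$ acts
as the monodromy $h$. We denote by $H^j(F)_\beta$ the $\beta$-eigenspace of $h^*$ in
$H^j(F,\C)$. The sum of the eigenspaces with $\beta\ne1$ is defined over $\Q$. It is a mixed Hodge
structure (MHS), denoted by $H^j(F,\Q)_{\ne1}$.

The eigenspace $H^*(F)_1=H^*(M,\C)$ depends only on the combinatorics of $\A$, that is, on its
matroid \cite{OT}. So does the spectrum, by Budur and Saito \cite{BS}. Whether the dimensions of
the other eigenspaces are combinatorial is the question behind the work of Dimca and Lehrer
\cite{DL} on weights and Hodge-Deligne polynomials. In degree one, Papadima and Suciu \cite{PaS}
answered it for arrangements with only double and triple points. Recently Xie, Yu and Zheng
\cite{XYZ} proved that the eigenvalues on $H^1(F)$ have order at most $5$ when $n\geq2$.

In this paper we show that all the eigenspaces with $\beta\neq1$, in all degrees, are invariant
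under matroid duality. Use the forms $\ell_i$ to embed $E$ in $\C^d$. Let $E^\perp\subset\C^d$ be
the orthogonal of $E$ for the form $\sum x_iy_i$, i.e.\ the space of linear relations among the
$\ell_i$. The coordinates of $\C^d$ define the \emph{Gale dual} $\A^\perp$ in
$\PP^m=\PP(E^\perp)$, where
$$m=d-n-2.$$
Its matroid is the dual of the matroid of $\A$, see \cite{Ox}. Its hyperplanes may have
multiplicities, and its Milnor fiber is
$$F^\perp=\{y\in E^\perp\mid y_1\cdots y_d=1\}.$$
This is empty if some coordinate vanishes on $E^\perp$. Finally, set
$$\Phi=\{u\in\C^d\mid u_1+\dots+u_d=0,\ u_1\cdots u_d=1\},\qquad J=H^{d-2}(\Phi,\Q)_{\ne1}.$$
The Hodge structure $J$ depends only on $d$. Each $\beta\neq 1$ in $\mu_d$ occurs in it exactly
once, see Lemma \ref{lemJ}. Our main result is the following.

\begin{thm}\label{thm1}
For every $\A$ and every $j$ there is an isomorphism of MHS
$$H^j(F,\Q)_{\ne1}\cong\big(H^{j+m-n}(F^\perp,\Q)\otimes J\big)^{\mu_d}(m),$$
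under which the monodromy of $F$ corresponds to the monodromy acting on the factor $J$.
\end{thm}

Here the invariants are taken for the diagonal action, and $(m)$ is a Tate twist. In terms of the
equivariant Hodge-Deligne numbers of \cite{DL} this reads as follows.

\begin{cor}\label{cor1}
For $0<a<d$ and all $j,p,q$,
$$h^{p+a-1-m,\;q+d-1-a-m}\big(H^j(F),\lambda^a\big)=
h^{p,q}\big(H^{j+m-n}(F^\perp),\lambda^{-a}\big).$$
In particular, $\dim H^{n-c}(F)_\beta=\dim H^{m-c}(F^\perp)_\beta$ for all $c$ and all
$\beta\ne1$.
\end{cor}

Dimca and Lehrer also ask which results on arrangements persist for more general hypersurfaces.
Theorem \ref{thm1} persists for all hypersurfaces defined by products of determinants of linear
forms. Let
$$R=M_{d_1}(\C)\times\dots\times M_{d_r}(\C),\qquad d=\sum_i d_i\geq2,\qquad
\nu=\sum_i\binom{d_i}{2}.$$
We regard $R$ as an algebra of block diagonal matrices, with determinant $\det$ and trace $\tr$.

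\begin{thm}\label{thm2}
Let $E\subset R$ be a non-zero proper subspace, of dimension $n+1$. Let $E^\perp$ be its
orthogonal for the form $\tr(xy)$, of dimension $m+1$. Let $F\subset E$ and
$F^\perp\subset E^\perp$ be defined by $\det=1$. Then for every $j$ there is an isomorphism of MHS
$$H^j(F,\Q)_{\ne1}\cong\big(H^{j+m-n}(F^\perp,\Q)\otimes J\big)^{\mu_d}(m-\nu),$$
compatible with the monodromy as in Theorem \ref{thm1}.
\end{thm}

Theorem \ref{thm1} is the case $d_1=\dots=d_r=1$. In that case there is also a version for local
systems in any characteristic. Let $K$ be a field and $t\in(K^*)^d$ with $t_1\cdots t_d=1$. Let
$\LL_t$ be the rank one local system on the torus $(\C^*)^d/\C^*$ with monodromy $t_i$ about the
$i$-th coordinate hyperplane. This torus contains both $M$ and the complement $M^\perp$ of
$\A^\perp$.

\begin{thm}\label{thm3}
If $t_i\ne1$ for all $i$, then $H^{n-c}(M,\LL_t)\cong H^{m-c}(M^\perp,\LL_t^{-1})$ for all $c$.
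\end{thm}

Duality turns multiple hyperplanes into distinct ones. This allows us to identify the
combinatorial problem for Milnor fibers of \emph{reduced} arrangements, with $d-n$ fixed, with
the combinatorial problem for \emph{all} rank one local systems in a fixed dimension.

\begin{thm}\label{thm4}
Fix $m\ge1$ and $0\le c\le m$. The following are equivalent.

\noindent (i) For all $n$ and all essential arrangements of $n+m+2$ distinct hyperplanes in
$\PP^n$, the Betti number $b_{n-c}(F)$ is determined by the matroid.

\noindent (ii) For the same arrangements, all the numbers $\dim H^{n-c}(F)_\beta$ are determined
by the matroid.

\noindent (iii) For all essential arrangements $\B$ in $\PP^m$ and all complex rank one local
systems $\LL$ on the complement $M_\B$, the number $\dim H^{m-c}(M_\B,\LL)$ is determined by the
matroid of $\B$ and the monodromies of $\LL$ about the hyperplanes.
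\end{thm}

For $m=2$ and $c=1$, statement (iii) says that the characteristic varieties of line arrangements
\cite{Li} are combinatorial. We do not decide this, nor whether $b_1(F)$ is combinatorial.

\begin{rk}\label{rem1}
For arrangements in general position, Gale duality is a classical symmetry of hypergeometric
integrals, see Gelfand and Graev \cite{GG}, Kita and Matsumoto \cite{KM}, and the related work of
Terasoma \cite{Te}. Mukherjee and Varchenko \cite{MV} compared the period determinants of dual
arrangements. Denham \cite{De} related the resonance varieties of dual matroids, which is the
counterpart of Theorem \ref{thm3} for Aomoto complexes. Denham and Suciu \cite{DS} removed
multiplicities by another method, parallel connection, which does not keep $d-n$ fixed.

The contribution here is to treat arbitrary arrangements and resonant local systems, degree by
degree and together with the MHS. The proof is a geometric form of the Fourier transform. Its
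incidence variety is of the kind used in homological projective duality, see \cite{Ku} and
\cite{BL}.
\end{rk}

\section{Non-unipotent cohomology and the Fermat factor}\label{sec2}

If $\mu_d$ acts on a complex variety $Y$, we let $H_c^*(Y)_{\ne1}$ be the part of the rational
cohomology with compact supports on which $\sum_{\zeta\in\mu_d}\zeta^*$ vanishes. Taking this part
is an exact operation. We use freely that the long exact sequence of a closed subvariety, the
K\"unneth formula and Poincar\'e duality respect the MHS, see \cite{PS}.

\begin{lem}\label{lem0}
(i) If the action of $\mu_d$ on $Y$ extends to an action of $\C^*$, then $H^*_c(Y)_{\ne1}=0$.

\noindent (ii) Let $f:Y\to S$ be a $\mu_d$-invariant morphism. If $H^*_c(f^{-1}(s))_{\ne1}=0$ for
all $s\in S$, then $H_c^*(Y)_{\ne1}=0$.
\end{lem}

\begin{proof}
In (i), each element of $\mu_d$ is isotopic to the identity, so it acts trivially on $H^*_c(Y)$.
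In (ii), base change shows that $\mu_d$ acts trivially on the sheaves $R^qf_!\Q$. The claim
follows from the Leray spectral sequence with compact supports.
\end{proof}

\begin{lem}\label{lemJ}
Let $0<a<d$. The spaces $H^k_c(\Phi)_{\lambda^a}$ and $H^k(\Phi)_{\lambda^a}$ vanish for
$k\ne d-2$. For $k=d-2$ they are one-dimensional, of Hodge type $(a-1,d-1-a)$, and permutations of
the coordinates act on them by the sign.
\end{lem}

\begin{proof}
Let $Y\subset\PP^{d-1}$ be the Fermat hypersurface $f=\sum w_i^d=0$, and let $Y^0$ be the subset
where no coordinate vanishes. Define $Y^0\to\Phi$ by $u_i=w_i^d/(w_1\cdots w_d)$. An element
$\zeta\in\mu_d^d$, acting diagonally on $Y^0$, induces multiplication by
$(\zeta_1\cdots\zeta_d)^{-1}$ on $\Phi$. Moreover $\Phi$ is the quotient of $Y^0$ by the subgroup
$\zeta_1\cdots\zeta_d=1$. Hence, with $b=d-a$, the space $H_c^k(\Phi)_{\lambda^a}$ is the
eigenspace of $H^k_c(Y^0,\C)$ for the character $(\zeta_1\cdots\zeta_d)^b$.

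The $i$-th factor of $\mu_d^d$ acts trivially on every coordinate stratum contained in
$\{w_i=0\}$. So this character does not occur in the cohomology of $Y\setminus Y^0$, and we may
replace $Y^0$ by $Y$. As the character is non-trivial, it occurs only in the primitive part of
$H^{d-2}(Y,\C)$.

Let $\Omega$ be the contraction of $dw_1\wedge\dots\wedge dw_d$ with the Euler field. By Griffiths
\cite{Gr}, the piece of type $(d-2-q,q)$ of the primitive cohomology has a basis represented by
the residues of the forms $P\Omega/f^{q+1}$. Here $P=\prod w_i^{p_i}$ runs over the monomials of
degree $qd$ with all $p_i\le d-2$. Such a form has character $\prod\zeta_i^{p_i+1}$. Our character
therefore occurs exactly once, for $P=(w_1\cdots w_d)^{b-1}$ and $q=b-1$. The corresponding form
is alternating under permutations. This proves the claims for $H^k_c$. Those for $H^k$ follow by
Poincar\'e duality on the smooth variety $\Phi$.
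\end{proof}

\section{The incidence variety}\label{sec3}

We use the notation of Theorem \ref{thm2}. Since $\dim R=d+2\nu$, we have
\begin{equation}\label{eq1}
n+m+2=d+2\nu.
\end{equation}
By Euler's formula, $F$ and $F^\perp$ are smooth of pure dimension $n$ and $m$, or empty. Set
$$T=\{y\in R\mid\det y=1\},\qquad G=\{u\in T\mid\tr u\ne0\},$$
$$Z=\{([x],y)\in\PP(E)\times T\mid\tr(xy)\ne0\}.$$
The group $\mu_d$ acts on $T$ and $G$ by scalars, and on $Z$ through the factor $T$. Computing the
cohomology of $Z$ by means of its two projections gives the following.

\begin{prop}\label{prop1}
For every $k$ there is an isomorphism of MHS
$$\bigoplus_{i+l=k}\big(H^i_c(F)\otimes H^l_c(G)_{\ne1}\big)^{\mu_d}\cong
H_c^{k-2n-1}(F^\perp)_{\ne1}(-n).$$
It is $\mu_d$-equivariant when $\mu_d$ acts on the left hand side through $G$.
\end{prop}

\begin{proof}
For an idempotent $e\in R$ of rank one and $s\in\C^*$, put $g_e(s)=1-e+se$. This is a
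one-parameter subgroup with $\det g_e(s)=s$. The formula
\begin{equation}\label{eq2}
s\ast y=s\,y\,g_e(s^{-d})
\end{equation}
therefore defines an action of $\C^*$ on $T$, which extends the scalar action of $\mu_d$. By
Lemma \ref{lem0}, $H^*_c(T)_{\ne1}=0$.

Consider first the projection $Z\to T$. The fiber over $y$ is empty if
$y\in T\cap E^\perp=F^\perp$. Otherwise it is the complement of a hyperplane in $\PP(E)$. Thus $Z$
is a Zariski locally trivial $\C^n$-bundle over $T\setminus F^\perp$. Together with the long exact
sequence of $F^\perp\subset T$, this gives
\begin{equation}\label{eq3}
H^k_c(Z)_{\ne1}\cong H_c^{k-2n}(T\setminus F^\perp)_{\ne1}(-n)\cong
H_c^{k-2n-1}(F^\perp)_{\ne1}(-n).
\end{equation}

Consider next the projection $Z\to\PP(E)$. Let $Z'\subset Z$ be the closed subset where
$\det x=0$, and put $Z^0=Z\setminus Z'$. If $\det x=0$, then some block of $x$ is not surjective,
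so there is an idempotent $e\in R$ of rank one with $ex=0$. For this $e$ we have $g_e(s)x=x$ for
all $s$, and hence
$$\tr\big(x(s\ast y)\big)=s\tr\big(g_e(s^{-d})xy\big)=s\tr(xy).$$
So the action \eqref{eq2} preserves the fiber of $Z$ over $[x]$. The two parts of Lemma \ref{lem0}
give $H^*_c(Z')_{\ne1}=0$, and therefore
\begin{equation}\label{eq4}
H^k_c(Z^0)_{\ne1}\cong H^k_c(Z)_{\ne1}.
\end{equation}

Finally, the morphism
$$F\times G\to Z^0,\qquad (x,u)\mapsto([x],x^{-1}u),$$
is the quotient by the free diagonal action of $\mu_d$. The action of $\mu_d$ on $Z^0$ is induced
by its action on the factor $G$. By the K\"unneth formula, $H^k_c(Z^0)_{\ne1}$ is the left hand
side of the statement. We conclude by \eqref{eq3} and \eqref{eq4}.
\end{proof}

The variety $G$ does not depend on $E$, so one well-chosen subspace determines its contribution.

\begin{cor}\label{cor2}
One has $H^l_c(G)_{\ne1}=0$ for $l\ne d-1+2\nu$, and there is a $\mu_d$-equivariant isomorphism of
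MHS
$$H_c^{d-1+2\nu}(G)_{\ne1}\cong H^{d-2}_c(\Phi)_{\ne1}(-\nu).$$
\end{cor}

\begin{proof}
Let $\fn\subset R$ be the space of strictly upper triangular matrices, of dimension $\nu$. Take
$E=\C\cdot1\oplus\fn$, so that $n=\nu$. Then $F$ consists of $d$ copies of $\C^\nu$, permuted
simply transitively by $\mu_d$. Hence $H^*_c(F)$ is $\Q[\mu_d](-\nu)$, placed in degree $2\nu$.
The space $E^\perp$ consists of the upper triangular matrices in $R$ of trace zero, so
$F^\perp=\Phi\times\fn$. Proposition \ref{prop1}, with $k=l+2\nu$, becomes
$$H^l_c(G)_{\ne1}(-\nu)\cong H_c^{l-1}(\Phi\times\fn)_{\ne1}(-\nu)\cong
H_c^{l-1-2\nu}(\Phi)_{\ne1}(-2\nu).$$
Now apply Lemma \ref{lemJ}.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

By \eqref{eq1} we have $d-1+2\nu=n+m+1$. Substituting Corollary \ref{cor2} in Proposition
\ref{prop1} gives, for every $i$,
$$\big(H^i_c(F)\otimes H_c^{d-2}(\Phi)_{\ne1}\big)^{\mu_d}(-\nu)\cong
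H_c^{i+m-n}(F^\perp)_{\ne1}(-n).$$
Take duals, and use Poincar\'e duality on $F$, $\Phi$ and $F^\perp$. With $j=2n-i$ we obtain
$$\big(H^j(F,\Q)\otimes J\big)^{\mu_d}(n+d-2+\nu)\cong H^{j+m-n}(F^\perp,\Q)_{\ne1}(m+n).$$
By \eqref{eq1} again, this is
$$H^{j+m-n}(F^\perp,\Q)_{\ne1}\cong\big(H^j(F,\Q)\otimes J\big)^{\mu_d}(n-\nu).$$
Exchanging the roles of $E$ and $E^\perp$ gives Theorem \ref{thm2}. Taking $R=\C^d$ gives
Theorem \ref{thm1}.

The $\lambda^a$-eigenspace of the right hand side of Theorem \ref{thm1} is
$H^{j+m-n}(F^\perp)_{\lambda^{-a}}\otimes J_{\lambda^a}(m)$. So the first claim of Corollary
\ref{cor1} follows from Lemma \ref{lemJ}. The second follows because complex conjugation exchanges
the eigenspaces for $\beta$ and $\beta^{-1}$.
\qed

\begin{rk}\label{rem2}
Theorem \ref{thm1} respects symmetries. Let $\Gamma\subset GL(E)$ be a finite group leaving $Q$
invariant. It permutes the forms $\ell_i$ up to scalars, so it acts on $\C^d$ by monomial matrices
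preserving $x_1\cdots x_d$. The contragredient action preserves $T$, $E^\perp$ and $F^\perp$. Thus
$\Gamma$ acts on $Z$, and it acts on the variable $u=xy\in G$ by permuting the coordinates.

All the maps used in Proposition \ref{prop1} are then $\Gamma$-equivariant. The isomorphism of
Corollary \ref{cor2} commutes with permutations, since these fix the line $\C\cdot1$ pointwise. By
Lemma \ref{lemJ}, the isomorphism of Theorem \ref{thm1} is therefore $\Gamma$-equivariant, where
$\Gamma$ acts on $J$ by the sign of its action on the hyperplanes. In particular, the non-unipotent
parts of the $\Gamma\times\mu_d$-equivariant Hodge-Deligne polynomials of $F$ and $F^\perp$
determine each other.
\end{rk}

\section{Local systems and combinatorial determination}\label{sec4}

\subsection{Proof of Theorem \ref{thm3}}

Let $\bar T=(\C^*)^d/\C^*$, and set
$$\bar Z=\Big\{([x],[y])\in\PP(E)\times\bar T\ \Big|\ \sum x_iy_i\ne0\Big\},\qquad
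\bar G=\Big\{[u]\in\bar T\ \Big|\ \sum u_i\ne0\Big\}.$$
We pull $\LL=\LL_t$ back to $\bar Z$ from the second factor. As $\LL$ is non-trivial,
$H^*_c(\bar T,\LL)=0$. Exactly as in \eqref{eq3}, the second projection gives
\begin{equation}\label{eq5}
H^k_c(\bar Z,\LL)\cong H_c^{k-2n-1}(M^\perp,\LL).
\end{equation}

Suppose that $x_i=0$. Then the fiber of $\bar Z$ over $[x]$ has a direct factor $\C^*$, with
coordinate $y_i$. On this factor $\LL$ has monodromy $t_i\ne1$, so the fiber has no compactly
supported cohomology with coefficients in $\LL$. We may therefore replace $\bar Z$ by its part
over $M$. The substitution $u_i=x_iy_i$ identifies that part with $M\times\bar G$, and $\LL$ with
$\LL^{-1}\boxtimes\LL$.

The variety $\bar T\setminus\bar G$ is the complement of $d$ hyperplanes in general position in
$\PP^{d-2}$. The boundary has normal crossings and all $t_i\ne1$, so its cohomology with
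coefficients in $\LL$ agrees with its compactly supported cohomology. The variety is smooth and
affine, with Euler characteristic $(-1)^d$. This cohomology is therefore one-dimensional and lies
in degree $d-2$. Consequently $H^*_c(\bar G,\LL)$ is one-dimensional and lies in degree
$d-1=n+m+1$. The K\"unneth formula and \eqref{eq5} give
$$H^i_c(M,\LL^{-1})\cong H_c^{i+m-n}(M^\perp,\LL).$$
Taking $i=n+c$ and applying Poincar\'e duality completes the proof.
\qed

\subsection{Proof of Theorem \ref{thm4}}

Let $\B$ be an essential arrangement in $\PP^m$. For $t=(t_H)_{H\in\B}$ with $t_H\in\C^*$ and
$\prod t_H=1$, let $h_\B(t)$ be the dimension of $H^{m-c}$ of $M_\B$ with coefficients in the
local system with monodromies $t_H$.

Suppose that $\A^\perp$ is $\B$ with multiplicities $w_H$. Then $F^\perp$ is the $\mu_d$-covering
of $M_\B$ in which a meridian of $H$ acts by $\lambda^{w_H}$. Writing $\beta^w=(\beta^{w_H})_H$,
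we get from Corollary \ref{cor1}
\begin{equation}\label{eq6}
\dim H^{n-c}(F)_\beta=h_\B(\beta^w)\qquad(\beta\in\mu_d,\ \beta\ne1).
\end{equation}

Assume (iii). The matroid of $\A$ determines whether some coordinate vanishes on $E^\perp$. If one
does, then $F^\perp$ is empty and $H^*(F,\Q)_{\ne1}=0$. If none does, the matroid of $\A$
determines the matroid of $\B$ and the multiplicities $w_H$. So (ii) follows from \eqref{eq6} for
$\beta\ne1$, and from the Orlik--Solomon theorem for $\beta=1$. Clearly (ii) implies (i).

Assume now that (iii) fails. Then there are essential arrangements $\B$ and $\B'$ in $\PP^m$ whose
hyperplanes are identified by a matroid isomorphism, and such that $h_\B\ne h_{\B'}$. By Budur and
Wang \cite{BW}, each of the sets $\{h_\B\ge r\}$ and $\{h_{\B'}\ge r\}$ is a finite union of
torsion translates of subtori. Hence the two functions differ at some torsion point. Choose such a
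point $t$ of minimal order $e$. By the Orlik--Solomon theorem, $e\ge2$. Write
$t_H=\varepsilon^{r_H}$ with $\varepsilon=\exp(2\pi i/e)$, so that $\sum r_H\equiv0\pmod e$.

Let $k=|\B|\ge2$ and let $p$ be a large prime. Consider the integer vectors $w$ with
$$w_H\ge3,\qquad w_H\equiv r_H\pmod e,\qquad\sum_Hw_H=ep.$$
Their number is asymptotic to $p^{k-1}/(k-1)!$. For a non-empty proper subset $I\subset\B$, the
sum $\sum_{H\in I}w_H$ is divisible by $p$ only if it is one of $p,2p,\dots,(e-1)p$. This happens
for $O(p^{k-2})$ of these vectors. We can therefore choose $p$ and $w$ so that no such partial sum
is divisible by $p$.

Put $d=ep$. Embed $\C^{m+1}$ in $\C^d$ by listing the equation of each $H\in\B$ exactly $w_H$
times, and let $E$ be the orthogonal of the image. Every non-zero vector of $E^\perp$ has at least
three non-zero coordinates. So the $d$ coordinates are non-zero and pairwise non-proportional on
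$E$. They define an essential arrangement $\A$ of $d$ distinct hyperplanes in $\PP^n$, where
$n=d-m-2$. Construct $\A'$ from $\B'$ in the same way, and call its Milnor fiber $F'$. The
arrangements $\A$ and $\A'$ have the same matroid, since their Gale duals do. By \eqref{eq6},
\begin{equation}\label{eq7}
b_{n-c}(F)-b_{n-c}(F')=\sum_{1\ne\beta\in\mu_d}\big(h_\B(\beta^w)-h_{\B'}(\beta^w)\big).
\end{equation}

Suppose that $p$ divides the order of $\beta$. By the choice of $w$, the product of the
monodromies $\beta^{w_H}$ over the hyperplanes containing any given edge is different from $1$.
For such a local system the cohomology vanishes outside degree $m$, see \cite{CDO}. In degree $m$
its dimension is then $|\chi(M_\B)|=|\chi(M_{\B'})|$. So this $\beta$ contributes zero to
\eqref{eq7}.

The remaining $\beta$ are the powers $\varepsilon^s$, for which $\beta^w=t^s$. If $s$ is not prime
to $e$, the contribution is zero by the minimality of $e$. If $s$ is prime to $e$, then $t^s$ is
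Galois conjugate to $t$, so $h_\B(t^s)=h_\B(t)$ and $h_{\B'}(t^s)=h_{\B'}(t)$. Hence the sum
\eqref{eq7} equals $\varphi(e)\big(h_\B(t)-h_{\B'}(t)\big)$, where $\varphi$ is Euler's function.
This is non-zero, so (i) fails.
\qed

\section{Computation of Hodge-Deligne numbers}\label{sec5}

In this section we assume that no coordinate vanishes on $E^\perp$; otherwise the monodromy acts
trivially on $H^*(F,\Q)$. Let $w_1,\dots,w_k$ be the multiplicities of the hyperplanes of
$\A^\perp$. These are the sizes of the series classes of the matroid of $\A$. They all equal $1$
exactly when no point of $\PP^n$ lies on $d-2$ hyperplanes of $\A$.

Results on $H^0$ and $H^1$ now become results in the degrees $j_0$ and $j_0+1$, where
$$j_0=n-m=2n+2-d.$$

\begin{cor}\label{cor3}
Let $1\ne\beta\in\mu_d$.

\noindent (i) $H^j(F)_\beta=0$ for $j<j_0$. For every $j$, the weights of $H^j(F)_\beta$ are at
most $2j-j_0$.

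\noindent (ii) $H^{j_0}(F)_\beta$ is one-dimensional if $\beta^{w_i}=1$ for all $i$, and is zero
otherwise.

\noindent (iii) If $d\ge n+4$ and all $w_i=1$, then $H^{j_0+1}(F)_\beta=0$ unless $\beta$ has
order at most $5$.
\end{cor}

\begin{proof}
The group $H^{j-j_0}(F^\perp)$ vanishes for $j<j_0$, and its weights are at most $2(j-j_0)$.
Corollary \ref{cor1} raises weights by $d-2-2m=j_0$. This proves (i). Part (ii) is the computation
of $H^0$ of a rank one local system. For (iii), the Lefschetz theorem identifies $H^1(F^\perp)$
with the first Milnor cohomology of a generic plane section of $\A^\perp$. That section is a
reduced essential line arrangement. By \cite{XYZ}, its eigenvalues in degree one have order at
most $5$.
\end{proof}

For $d=n+3$ the answer is complete. We write $\{x\}$ for the fractional part of $x$.

\begin{prop}\label{prop2}
Suppose that $d=n+3$ and $0<a<d$. Let $r$ be the number of indices $i$ such that $d$ divides
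$aw_i$.

\noindent (i) If $r<k$, then $\lambda^a$ can occur only in $H^n(F)$. Its Hodge numbers there are
$$h^{a-1,d-a-2}=\sum_i\Big\{\frac{-aw_i}{d}\Big\}-1,\qquad
h^{a-2,d-a-1}=\sum_i\Big\{\frac{aw_i}{d}\Big\}-1,$$
together with $h^{a-1,d-a-1}=r$, and all the others vanish.

\noindent (ii) If $r=k$, then $H^{n-1}(F)_{\lambda^a}$ has dimension $1$ and type $(a-2,d-a-2)$,
and $H^n(F)_{\lambda^a}$ has dimension $k-1$ and type $(a-1,d-a-1)$. The eigenvalue $\lambda^a$
occurs in no other degree.
\end{prop}

\begin{proof}
Here $m=1$, and $F^\perp$ is a cyclic covering of $\PP^1$ minus $k$ points $z_1,\dots,z_k$, which
we may take to be finite. Corollary \ref{cor1} adds $(a-2,d-a-2)$ to the Hodge types of
$H^*(F^\perp)_{\lambda^{-a}}$. If $r=k$, this eigenspace has the Hodge numbers of the punctured
line, which gives (ii).

If $r<k$, the eigenspace lies in degree one. Its part of type $(1,1)$ has one dimension for each
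puncture with trivial local monodromy, hence dimension $r$. Put $\alpha_i=\{aw_i/d\}$. The part of
type $(1,0)$ consists of the forms
$$P(z)\prod_{\alpha_i\ne0}(z-z_i)^{\alpha_i-1}\,dz,$$
where $P$ is a polynomial of degree at most $\sum_{\alpha_i\ne0}(1-\alpha_i)-2$. So it has
dimension $\sum_i\{-aw_i/d\}-1$. The part of type $(0,1)$ is obtained by conjugation, replacing
$a$ by $d-a$. This gives (i).
\end{proof}

\begin{ex}\label{ex1}
Let $\A^\perp$ be the Ceva arrangement $(x^3-y^3)(y^3-z^3)(x^3-z^3)=0$. Then $\A$ consists of nine
distinct hyperplanes in $\PP^5$. The non-trivial eigenvalues on $H^1(F^\perp)$ are $\lambda^6$, of
type $(1,0)$, and $\lambda^3$, of type $(0,1)$. Each has multiplicity $2$, see \cite{DL}. Hence
$H^j(F,\Q)_{\ne1}=0$ for $j\le3$. The space $H^4(F,\Q)_{\ne1}$ is pure of weight $4$ and has
dimension $4$, with
$$h^{1,3}(H^4(F),\lambda^3)=h^{3,1}(H^4(F),\lambda^6)=2.$$
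\end{ex}

\begin{ex}\label{ex2}
For the graphic arrangement of a connected graph with $v$ vertices, $E$ is the cut space and
$E^\perp$ is the cycle space. If the graph is planar, with $f\geq2$ faces, then $E^\perp$ is the
cut space of the dual graph. The Milnor fibers of a planar graph and of its dual therefore satisfy
$$\dim H^j(F)_\beta=\dim H^{j+f-v}(F^\perp)_\beta\qquad(\beta\ne1).$$
\end{ex}

\begin{ex}\label{ex3}
Let $R=M_d(\C)$ and $E=\{x\mid\tr(xy)=0\}$, for a fixed matrix $y\neq0$. Then $m=0$ and
$n=d^2-2$. If $y$ is singular, then $F^\perp$ is empty, and Theorem \ref{thm2} shows that the
monodromy of $\det|_E$ is trivial on rational cohomology. If $y$ is invertible, then $F^\perp$ is
a free $\mu_d$-orbit. In this case $H^*(F,\Q)_{\ne1}$ is $J\big(-\binom d2\big)$, placed in
degree $n$.
\end{ex}

\appendix

\section{Rational points over finite fields}

Let $E\subset\Fq^d$ be a subspace of dimension $n+1$, and put $m=d-n-2$. Define $M$ and $F$ as
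above. For a character $\chi$ of $\Fq^*$, extended by $\chi(0)=0$, set
$$S(E,\chi)=\sum_{x\in E}\chi(x_1\cdots x_d).$$
By homogeneity this sum vanishes unless $\chi^d=1$. Orthogonality of characters gives
$$|F(\Fq)|=|M(\Fq)|+\frac1{q-1}\sum_{\chi^d=1,\ \chi\ne1}S(E,\chi).$$

Fix a non-trivial additive character $\psi$, and let $g(\chi)=\sum_y\chi(y)\psi(y)$. For
$\chi\ne1$ one has $g(\bar\chi)\chi(x)=\sum_y\bar\chi(y)\psi(xy)$ for all $x\in\Fq$, including
$x=0$. Apply this to each coordinate and sum over $E$. Since $g(\chi)g(\bar\chi)=\chi(-1)q$ and
$\chi^d=1$, we get
\begin{equation}\label{eqA}
S(E,\chi)=q^{-m-1}g(\chi)^d\,S(E^\perp,\bar\chi).
\end{equation}
This is a case of the classical MacWilliams identity \cite{MS}. The Jacobi sum $g(\chi)^d/q$ plays
the role of $J$ in Theorem \ref{thm1}, and $q^{-m}$ that of the Tate twist. Identity \eqref{eqA}
sees only alternating sums over the cohomological degree. The geometric argument of
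Section \ref{sec3} is what separates the individual degrees.

\end{document}
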